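\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,top=30mm,bottom=25mm,left=25mm,right=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title[Blow-up for the quadratic Schr\"odinger system in 5d]{Finite time blow-up below the ground state for the quadratic Schr\"odinger system in 5d without mass resonance or symmetry}
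\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quadratic Schr\"odinger system on $\R^5$ with an arbitrary ratio $\kappa>0$ of the dispersion coefficients. We prove that every $H^1$ solution below the ground state with negative virial functional blows up in finite time in both directions, and we bound its lifespan. No symmetry, finite variance or mass resonance is assumed. This removes the growing-up alternative from Hamano's theorem. Together with the scattering theorem of Inui--Nishimura, it completes the dichotomy below the ground state for every $\kappa$. The recent blow-up argument of Yang for the scalar equation needs the mass current to be a multiple of the momentum density, which fails for $\kappa\neq\frac12$. We instead split the solution into clusters, and use on each cluster a virial weight that is almost orthogonal to its own momentum.
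\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\kappa>0$. This paper concerns the Cauchy problem
\begin{equation}\tag{NLS}
\begin{cases}
i\partial_tu+\Delta u=-2v\bar u,\\
i\partial_tv+\kappa\Delta v=-u^2,\\
(u,v)|_{t=0}=(u_0,v_0)\in H^1(\R^5)\times H^1(\R^5)
\end{cases}
\end{equation}
for complex-valued functions $u,v$ of $(t,x)\in\R\times\R^5$. The system is a model of Raman amplification and a non-relativistic limit of a Klein--Gordon system; see Hayashi--Ozawa--Tanaka \cite{HOT}, who also developed its local theory. It is $\dot H^{1/2}$-critical. It is Galilean invariant only under the mass resonance condition $\kappa=\frac12$.

The threshold for the dynamics is set by the standing waves $(e^{i\omega t}\phi_\omega,e^{2i\omega t}\psi_\omega)$, where $\omega>0$ and $(\phi_\omega,\psi_\omega)$ is a ground state of
\begin{equation}\tag{gNLS}
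-\Delta\phi_\omega+\omega\phi_\omega=2\psi_\omega\phi_\omega,\qquad
-\kappa\Delta\psi_\omega+2\omega\psi_\omega=\phi_\omega^2 .
\end{equation}
For $\kappa=\frac12$, Hamano \cite[Theorem 1.3]{H} classified the solutions whose action is below that of the ground state by the sign of the virial functional. If it is nonnegative, the solution scatters. If it is negative, the solution blows up or grows up, and it blows up provided that the data are radial or have finite variance. Whether growing-up can occur was left open there.

The scattering half is now settled for every $\kappa$. Meng--Xu \cite{MX} gave a second proof for $\kappa=\frac12$, Hamano--Inui--Nishimura \cite{HIN} treated radial data, and Wang--Yang \cite{WY} treated $\kappa$ close to $\frac12$. Inui--Nishimura \cite{IN} removed these restrictions. Following Pausader \cite{P}, they used a virial identity in the directions orthogonal to the conserved momentum.

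Less is known about the other half. For $\kappa\ne\frac12$, finite time blow-up was proved for radial data by Inui--Kishimoto--Nishimura \cite{IKN} (see Noguera--Pastor \cite{NP} for more general systems), and for a class of cylindrically symmetric data by Dinh--Forcella \cite{DF}. Nguyen--Dinh \cite{ND} recently treated radial data with negative energy in four dimensions.

For the scalar equation $i\partial_tu+\Delta u+|u|^au=0$ and general $H^1$ data, the alternative of blowing-up or growing-up is due to Holmer--Roudenko \cite{HR} in the 3d cubic case; see Du--Wu--Zhang \cite{DWZ} for other powers. Very recently Yang \cite{Y} excluded growing-up for the 3d cubic equation, and Liu--Yang \cite{LY} extended this to critical regularities $0<s_c\le\frac12$. These two papers are the closest to ours. They construct a bounded virial weight from the mass distribution of the solution. The time derivative of this weight contributes a term of the same order as the kinetic energy. The term has a favourable sign because the mass current is a positive multiple of the momentum density. For (NLS), the mass current and the momentum density are
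\begin{equation}\label{jp}
j=2\im(\bar u\nabla u+2\kappa\bar v\nabla v),\qquad p=\im(\bar u\nabla u+\bar v\nabla v).
\end{equation}
When $\kappa\neq\frac12$ they may point in opposite directions, and the sign is lost.

In this paper we prove finite time blow-up for every $\kappa>0$, by an argument that uses no relation between $j$ and $p$.

\subsection{Definition and main result}

We write $(T_*,T^*)$ for the maximal interval of existence of a solution.

\begin{definition}[Scattering, blowing-up, growing-up]
A solution \emph{scatters} in positive time if $T^*=\infty$ and $(e^{-it\Delta}u(t),e^{-i\kappa t\Delta}v(t))$ converges in $H^1\times H^1$ as $t\to\infty$. It \emph{blows up} in positive time if $T^*<\infty$. It \emph{grows up} in positive time if $T^*=\infty$ and it is unbounded in $H^1\times H^1$ on $[0,\infty)$. The notions for negative time are analogous.
\end{definition}

\begin{definition}
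For $(u,v)\in H^1\times H^1$ and $\omega>0$, put
\begin{align*}
M&=\|u\|_{L^2}^2+2\|v\|_{L^2}^2,& K&=\|\nabla u\|_{L^2}^2+\kappa\|\nabla v\|_{L^2}^2,& P&=\re\int_{\R^5}v\bar u^2\,dx,\\
E&=K-2P,& I_\omega&=\tfrac\omega2M+\tfrac12E,& G&=8K-20P,
\end{align*}
and
\[
\mu_\omega=\inf\{I_\omega(u,v):(u,v)\ne(0,0),\ G(u,v)=0\},\qquad \mu=\mu_1 .
\]
\end{definition}

The virial functional $G$ is denoted by $K^{20,8}_\omega$ in \cite{H}. It is known that $\mu_\omega=I_\omega(\phi_\omega,\psi_\omega)>0$; see \cite{H,HIN}. Our main result is the following.

\begin{theorem}[Finite time blowing-up]\label{main}
Let $\kappa>0$. Suppose that $(u_0,v_0)\in H^1\times H^1$ satisfies, for some $\omega>0$,
\begin{equation}\label{hyp}
I_\omega(u_0,v_0)<I_\omega(\phi_\omega,\psi_\omega),\qquad G(u_0,v_0)<0 .
\end{equation}
Then the solution of (NLS) blows up in both positive and negative time. More precisely, the number $\nu=1-\mu^{-2}M(u_0,v_0)\max\{E(u_0,v_0),0\}$ lies in $(0,1]$, and
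\begin{equation}\label{life}
T^*-T_*\le C(\kappa,\nu)\,M(u_0,v_0)^2 .
\end{equation}
\end{theorem}

Combining this with the known scattering theorem (Theorem \ref{scat} below), we obtain a complete classification below the ground state.

\begin{corollary}[Scattering versus blowing-up dichotomy]\label{dich}
Let $\kappa>0$, and let $(u_0,v_0)\in H^1\times H^1$ satisfy $I_\omega(u_0,v_0)<I_\omega(\phi_\omega,\psi_\omega)$ for some $\omega>0$.
\begin{itemize}
\item[(1)] (\cite{H,IN}) If $G(u_0,v_0)\ge0$, the solution scatters in both time directions.
\item[(2)] If $G(u_0,v_0)<0$, the solution blows up in both time directions.
\end{itemize}
In particular, no solution below the ground state grows up.
\end{corollary}

The method also gives an estimate that holds at every energy.

\begin{theorem}[Averaged bound for the kinetic energy]\label{avg}
Let $\kappa>0$. For every $H^1\times H^1$ solution of (NLS) and every real-valued $f\in C_c^1((T_*,T^*))$,
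\[
\int f(t)^2K(u(t),v(t))\,dt\le C(\kappa)\Big(\max\{E,0\}\int f(t)^2dt+M^3\int f'(t)^2dt\Big).
\]
\end{theorem}

\begin{remark}
The bound \eqref{life} has the same form as the one in \cite{Y}. When $\kappa=\frac12$ we have $j=2p$, and we expect that Theorem \ref{main} can then also be proved by adapting \cite{Y,LY}; coupled systems are suggested as an application in \cite[Section 1.4]{LY}. The main content of this paper is the case $\kappa\neq\frac12$.
\end{remark}

\subsection{Organization of the paper}

Section 2 contains the local theory, two sharp Gagliardo--Nirenberg inequalities and the localized virial identity. Section 3 introduces the sets on which the mass concentrates. Section 4 constructs a partition of unity adapted to these sets. Theorems \ref{main} and \ref{avg} are proved in Section 5, and the appendix collects some consequences.

We describe the strategy informally. Imagine first that the solution is a single lump with centre of mass $c(t)$, and let $e$ be a unit vector parallel to its momentum. Let $K_e$ be the kinetic energy in the direction $e$, and put $A=\Id-(1-\eta)e\otimes e$. Then
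\[
\frac{d}{dt}\int A(x-c(t))\cdot p\,dx=\Big(2+\frac\eta2\Big)E-\frac\eta2K-2(1-\eta)K_e+O\big(\eta\sqrt{KK_e}\big),
\]
where the last term comes from the motion of $c(t)$. The choice $\eta=0$ is the orthogonal virial of \cite{P,IN}. We take $\eta$ small but positive. This keeps a negative multiple of $K$, which is what forces blow-up in finite time, while the last term can still be absorbed.

A general solution may consist of many lumps of different sizes. They move in different directions, merge and split. We handle this in three steps.

First, the potential energy is small compared with $K$ outside the union $\Omega_\eps$ of the balls whose mass exceeds $\eps$ times their radius. We call the connected components of $\Omega_\eps$ \emph{clusters}. For small $\delta$, we build a Whitney-type partition of unity that is supported in $\Omega_{\delta\eps}$ and is constant on every cluster of $\Omega_\eps$. The tool that makes it constant is a localized variant of the one-dimensional multiplier of \cite{Y}.

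Second, each piece of the partition receives its own direction $e$. The direction is selected by a minimization, so it never has to be differentiated in time.

Third, the remaining errors are controlled by two quantities: the kinetic energy in $\Omega_{\delta\eps}\setminus\Omega_\eps$, and the change in the mean momentum per unit mass of the clusters between the two levels. The levels $\eps=\delta,\delta^2,\dots$ give disjoint sets and orthogonal increments. The errors therefore become small when we average over many levels.

The outcome is a function $Z$ with $Z'\le-cK$ and $|Z|\le CM^{3/2}K^{1/2}$. As in \cite{Y}, a Riccati inequality then bounds the lifespan.

\section{Preliminaries}

From now on, $C$ denotes positive constants that depend only on $\kappa$. Any other dependence is indicated. Balls are open.

\subsection{Results from \cite{HOT} and \cite{IN}}

\begin{theorem}[Local theory \cite{HOT}]
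For each $(u_0,v_0)\in H^1\times H^1$, (NLS) has a unique maximal solution in $C((T_*,T^*);H^1\times H^1)$ that belongs locally in time to the $H^1$ Strichartz spaces. The local existence time is bounded below in terms of the $H^1\times H^1$ norm of the data. The quantities $M$ and $E$ are conserved.
\end{theorem}

\begin{theorem}[Scattering; \cite{H} for $\kappa=\frac12$, {\cite[Theorem 1.1]{IN}} in general]\label{scat}
Let $\kappa>0$. If $I_\omega(u_0,v_0)<\mu_\omega$ for some $\omega>0$ and $G(u_0,v_0)\ge0$, then the solution scatters in both time directions.
\end{theorem}

The unknowns in \cite{IN} are $(\sqrt2u,-2v)$, and the hypothesis is written there in the equivalent mass-energy form. We use Theorem \ref{scat} only in Corollary \ref{dich} (1).

We call a solution \emph{smooth} on an interval $J$ if it belongs to $C(J;H^n\times H^n)$ for every $n$. By the equation, all of its time derivatives then belong to the same spaces.

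\begin{lemma}\label{approx}
On a compact interval $J\subset(T_*,T^*)$, every solution is a limit in $C(J;H^1\times H^1)$ of smooth solutions.
\end{lemma}

\begin{proof}
This is the standard argument for continuous dependence and persistence of regularity; see \cite[Chapters 4 and 5]{C}. The pair $(\frac{12}5,3)$ is admissible. The product rule in Sobolev spaces and the embedding $H^1\subset L^3$ give, on a time interval of length $\tau$,
\[
\|fg\|_{L^{12/7}W^{n,3/2}}\le C(n)\tau^{1/6}\big(\|f\|_{L^\infty H^1}\|g\|_{L^{12/5}W^{n,3}}+\|g\|_{L^\infty H^1}\|f\|_{L^{12/5}W^{n,3}}\big).
\]
Insert this in the Strichartz estimates. The case $n=1$ shows that solutions with nearby data exist on $J$ and depend continuously on the data. The general case shows that $H^n$ regularity persists as long as the $H^1$ norm is bounded. It remains to approximate the data by functions in $C_c^\infty$.
\end{proof}

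\subsection{Variational characterization}

The scaling $(u,v)\mapsto\omega(u,v)(\sqrt\omega\,\cdot)$ shows that $\mu_\omega=\sqrt\omega\,\mu$. For a unit vector $e$, put $\partial_e=e\cdot\nabla$ and $K_e=\|\partial_eu\|_{L^2}^2+\kappa\|\partial_ev\|_{L^2}^2$.

\begin{lemma}[Sharp Gagliardo--Nirenberg inequalities]\label{GN}
For $(u,v)\in H^1\times H^1$ and $|e|=1$,
\begin{equation}\label{GN1}
P\le\frac25\Big(\frac{MK}{5\mu^2}\Big)^{1/4}K
\end{equation}
and
\begin{equation}\label{GN2}
2P\le\Big(\frac{MK_e}{\mu^2}\Big)^{1/4}(K-K_e).
\end{equation}
\end{lemma}

The first inequality is well known; see the appendix of \cite{H}. The second is a form of the directional characterization of $\mu_\omega$ in \cite[Appendix B]{IN}.

\begin{proof}
We may assume that $P>0$. The quotient $PM^{-1/4}K^{-5/4}$ is invariant under $(u,v)\mapsto a(u,v)(b\,\cdot)$ for $a,b>0$. Choose $a,b$ so that $K=5M$ and $P=2M$. Then $G=0$, and hence $M=I_1\ge\mu$. The quotient equals $2\cdot5^{-5/4}M^{-1/2}\le2\cdot5^{-5/4}\mu^{-1/2}$. This is \eqref{GN1}.

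For \eqref{GN2}, take $e=(1,0,0,0,0)$, and apply \eqref{GN1} to $(u,v)(bx_1,x_2,\dots,x_5)$ with $b^2=(K-K_e)/(4K_e)$. For this pair the three functionals equal $M/b$, $5bK_e$ and $P/b$. We obtain $P\le2\mu^{-1/2}M^{1/4}b^2K_e^{5/4}$, which is \eqref{GN2}.
\end{proof}

\begin{lemma}\label{trap}
Under \eqref{hyp}, we have $ME<\mu^2$, and $MK>5\mu^2$ at every $t\in(T_*,T^*)$.
\end{lemma}

\begin{proof}
The first claim is clear if $E\le0$. Otherwise it follows from $\sqrt{\omega ME}\le I_\omega<\sqrt\omega\,\mu$. At $t=0$, the inequality $G<0$ and \eqref{GN1} give $MK>5\mu^2$. If $MK=5\mu^2$ at some time, then \eqref{GN1} gives $ME\ge MK/5=\mu^2$, which is false. The second claim follows by continuity.
\end{proof}

\subsection{Localized virial identity}

From here to the end of Section \ref{sec:avg}, $(u,v)$ is a nonzero smooth solution on a compact interval $J$. We often omit the variable $t$. In addition to \eqref{jp}, we use the densities
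\begin{gather*}
\rho=|u|^2+2|v|^2,\qquad \tilde\rho=|u|^2+\kappa|v|^2,\qquad
S_{ln}=\re(\partial_l\bar u\,\partial_nu+\kappa\,\partial_l\bar v\,\partial_nv),\\
k=|\nabla u|^2+\kappa|\nabla v|^2,\qquad k_e=|\partial_eu|^2+\kappa|\partial_ev|^2 .
\end{gather*}
They satisfy
\begin{equation}\label{pw}
|j|+|p|+|\nabla\rho|+|\nabla\tilde\rho|\le C\sqrt{\rho k},\qquad |e\cdot p|\le C\sqrt{\rho k_e},\qquad |S_{ln}|\le k,\qquad |v\bar u^2|\le\rho^{3/2}.
\end{equation}
We write $\rho(U)=\int_U\rho\,dx$, and $\|\cdot\|_\rho$ for the norm of $L^2(\rho\,dx)$.

\begin{lemma}[Localized virial identity]\label{vir}
We have $\partial_t\rho+\dv j=0$. If $X:\R^5\to\R^5$ has compact support and Lipschitz first derivatives, then
\begin{equation}\label{virid}
\int X\cdot\partial_tp\,dx=\int\Big(2\sum_{l,n}S_{ln}\,\partial_lX_n-\re(v\bar u^2)\dv X+\frac12\nabla\tilde\rho\cdot\nabla\dv X\Big)dx .
\end{equation}
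\end{lemma}

\begin{proof}
The equation gives
\[
\partial_t|u|^2=-2\dv\im(\bar u\nabla u)-4\im(v\bar u^2),\qquad
\partial_t|v|^2=-2\kappa\dv\im(\bar v\nabla v)+2\im(v\bar u^2),
\]
and the first claim follows. If $\partial_tf=ig$, then $\partial_t\im(\bar f\nabla f)=\re(\bar f\nabla g-\bar g\nabla f)$. Applying this to $u$ and to $v$, we find
\[
\partial_tp_n=-2\sum_l\partial_lS_{ln}+\frac12\partial_n\Delta\tilde\rho+\partial_n\re(v\bar u^2).
\]
Integration by parts gives \eqref{virid}.
\end{proof}

\section{Concentration sets}

\subsection{Basic properties}

\begin{definition}
For $\eps>0$, let $\Omega_\eps=\Omega_\eps(t)$ be the union of all balls $B(y,r)$ with $\rho(B(y,r))>\eps r$. The connected components of $\Omega_\eps$ are its \emph{clusters}. We put
\[
D_\eps=\sum_U\min_{|e|=1}\int_Uk_e\,dx,
\]
where $U$ runs over the clusters of $\Omega_\eps$.
\end{definition}

The set $\{(t,x):x\in\Omega_\eps(t)\}$ is open in $J\times\R^5$. If $\eps'\le\eps$, then each cluster of $\Omega_\eps$ lies in a cluster of $\Omega_{\eps'}$. Hence
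\begin{equation}\label{mono}
D_{\eps'}\ge D_\eps\qquad(\eps'\le\eps).
\end{equation}

We also use a smoothed local mass and a maximal function (with $0/0=0$):
\[
m(x,r)=\int\exp\Big(-\frac{|x-y|}r\Big)\rho(y)\,dy,\qquad
h_0(x)=\sup_{r>0}\frac1{\rho(B(x,r))}\int_{B(x,r)}\sqrt{\rho k}\,dy .
\]
The centred maximal operator of a Radon measure on $\R^5$ is bounded on $L^2$ of that measure, with a constant independent of the measure \cite[Theorem 2.19]{Ma}. Applying this to the function $\sqrt{k/\rho}$, we get
\begin{equation}\label{h0}
\|h_0\|_\rho^2\le CK .
\end{equation}
The exponential kernel is a superposition of indicator functions of balls centred at $x$. Therefore
\begin{equation}\label{h0m}
\int\exp\Big(-\frac{|x-y|}r\Big)\sqrt{\rho k}\,dy\le h_0(x)\,m(x,r).
\end{equation}

\begin{lemma}\label{conc}
Let $\eps>0$.
\begin{itemize}
\item[(1)] If $m(x,r)>2\eps r$, then $B(x,r)\subset\Omega_\eps$. If $x\in\Omega_\eps$, then $m(x,r)>\eps r/8$ for some $r>0$.
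\item[(2)] $\displaystyle\int_{\R^5\setminus\Omega_\eps}\rho^{3/2}dx\le C\sqrt\eps\,K$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $B(x,r)\not\subset\Omega_\eps$, then $\rho(B(x,sr))\le\eps sr$ for all $s\ge1$. Thus
\[
m(x,r)=\int_0^\infty\exp(-s)\rho(B(x,sr))\,ds\le\eps r\int_0^\infty\exp(-s)\max\{1,s\}\,ds\le2\eps r .
\]
If $x\in B(y,r)$ and $\rho(B(y,r))>\eps r$, then $m(x,r)>\exp(-2)\eps r>\eps r/8$.

(2) We follow Hedberg's argument \cite{He}. The function $f=\sqrt\rho$ is Lipschitz, and $|\nabla f|^2\le Ck$. Let $f^*$ be the Hardy--Littlewood maximal function of $|\nabla f|$. For $x\notin\Omega_\eps$ and $r>0$,
\[
f(x)\le\frac1{|B(x,r)|}\int_{B(x,r)}f\,dy+Crf^*(x)\le C\sqrt\eps\,r^{-2}+Crf^*(x).
\]
Optimizing in $r$ gives $f(x)^3\le C\sqrt\eps\,f^*(x)^2$. Now integrate and use the maximal theorem.
\end{proof}

\subsection{Kinetic energy in one direction}

The next lemma is a version of \eqref{GN2} in which the direction may vary from one cluster to another. It is what allows us to reach the ground state threshold.

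\begin{lemma}\label{Dlow}
Let $0<\nu\le1$ and $0<\eps\le10^{-2}$. At any time at which $ME\le(1-\nu)\mu^2$ and $MK\ge5\mu^2$, we have
\[
D_\eps\ge\frac{\mu^2}M-\frac{C}{\nu|\log\eps|}K .
\]
\end{lemma}

\begin{proof}
Put $\Xi(x)=\sup_{r>0}m(x,r)/r>0$. The supremum is attained, since $m(x,r)/r$ tends to $0$ as $r\to0$ and as $r\to\infty$. The function $\Xi$ is Lipschitz, because
\[
|\nabla_xm(x,r)|/r\le C\min\{r^4\|\nabla\rho\|_{L^\infty},r^{-1}\|\nabla\rho\|_{L^1}\}.
\]
At a point where $\Xi$ is differentiable, $\nabla\Xi=\nabla_xm/r$ for a maximizing $r$. Hence $|\nabla\Xi|\le Ch_0\Xi$ a.e., by \eqref{pw} and \eqref{h0m}. Define the Lipschitz cut-off function
\[
\chi=\min\Big\{1,\frac{\max\{\log(\Xi/(2\eps)),0\}}{\log(1/(2\sqrt\eps))}\Big\}.
\]
By Lemma \ref{conc} (1), $\chi=0$ outside $\Omega_\eps$ and $\chi=1$ on $\Omega_{8\sqrt\eps}$. By \eqref{h0}, $\|\nabla\chi\|_\rho\le C\sqrt K/|\log\eps|$.

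For each cluster $U$ of $\Omega_\eps$, let $e_U$ attain the minimum in the definition of $D_\eps$. Since $\chi$ vanishes on $\partial U$, the pair $(u_U,v_U)=\one_U\chi\cdot(u,v)$ belongs to $H^1\times H^1$. Its mass is at most $M$. Put $a_U=K_{e_U}(u_U,v_U)$ and $b_U=K(u_U,v_U)-a_U$. The product rule, the Cauchy--Schwarz inequality and Lemma \ref{conc} (2) give
\[
\sum_Ua_U\le D_\eps+\gamma K,\qquad\sum_Ub_U\le K-D_\eps+\gamma K,\qquad 2P\le2\sum_UP(u_U,v_U)+\gamma K,
\]
where $\gamma=C/|\log\eps|$.

Put $E_*=\mu^2/M$, and define $s>0$ by $D_\eps+\gamma K=s^4E_*$. If $s\ge1$, the lemma follows. Suppose that $s<1$. Applying \eqref{GN2} to each $(u_U,v_U)$, we get
\[
2P\le s\sum_Ub_U+\gamma K\le s(K-s^4E_*)+3\gamma K .
\]
Since $K\ge5E_*$ and $s^5+4\ge5s$, it follows that
\[
(1-\nu)E_*\ge E\ge(1-s)K+s^5E_*-3\gamma K\ge(5-5s+s^5)E_*-3\gamma K\ge E_*-3\gamma K .
\]
Thus $E_*-3\gamma K/\nu\le0\le D_\eps$, and the lemma follows in this case too.
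\end{proof}

\section{A partition of unity that is constant on clusters}

\subsection{A one-dimensional multiplier}

The functions $w_\theta$ in the next proof are the slope-constrained projections of Yang \cite[Section 2]{Y}. The description of their slopes by a triangular maximal function, and the idea of averaging in $\theta$, are also taken from there. We average against a signed weight, so that the multiplier vanishes when the density is low, and we need weighted $L^2$ bounds for its derivatives. We therefore give a full proof.

\begin{lemma}\label{oned}
Let $\lambda>0$. Let $\sigma(t,s)\ge0$ be smooth and compactly supported on $J\times\R$, and put $F(t,s)=\int_{-\infty}^s\sigma(t,y)\,dy$. Assume that
\[
|\partial_tF|\le\sqrt{\sigma f}+c
\]
for continuous functions $f(t,s)\ge0$ and $c(t)\ge0$. Then there is a function $w(t,s)$ such that $w$ and $\partial_sw$ are Lipschitz on $J\times\R$, and the following hold.
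\begin{itemize}
\item[(1)] $|w|\le C\lambda^{-1}\int\sigma\,ds$ and $|\partial_sw|\le C$. If $\sup_s\sigma(t,s)\le\lambda$, then $w(t,\cdot)\equiv0$.
\item[(2)] If $\int_{s-r}^{s+r}\sigma(t,y)\,dy\ge8\lambda r$ for some $r>0$, then $\partial_sw(t,s)=1$.
\item[(3)] $\displaystyle\int|\partial_s^2w|^2\sigma\,ds\le C\int_{\{\sigma>0\}}\frac{|\partial_s\sigma|^2}\sigma\,ds$.
\item[(4)] $\displaystyle\int|\partial_tw|^2\sigma\,ds\le C\int f\,ds+\frac{Cc^2}{\lambda^2}\int\sigma\,ds$ for a.e.\ $t$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof, primes denote derivatives in $s$.

\emph{Step 1: one level.} For $a,b>0$, let $\tau_{a,b}$ be the continuous function of integral one that is affine on $[-a,0]$ and on $[0,b]$ and vanishes elsewhere. Put
\[
\Lambda(t,s)=\sup_{a,b>0}\int\tau_{a,b}(y)\sigma(t,s+y)\,dy .
\]
Then $\Lambda$ is Lipschitz, $\Lambda\ge\sigma$, and $\Lambda\to0$ as $|s|\to\infty$, uniformly in $t$.

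For $\theta>0$, put $\Phi(t,s)=\frac12s^2-\theta^{-1}\int_{-\infty}^sF(t,y)\,dy$. Let $\Psi(t,\cdot)$ be the largest convex minorant of $\Phi(t,\cdot)$. We have
\[
\frac{b\Phi(s-a)+a\Phi(s+b)}{a+b}-\Phi(s)=\frac{ab}2\Big(1-\frac1\theta\int\tau_{a,b}(y)\sigma(s+y)\,dy\Big).
\]
Hence $\{\Psi<\Phi\}$ is the bounded open set $\{\Lambda>\theta\}$. The function $\Psi$ is affine on each component of this set. At every other point, the convex function $\Psi$ touches $\Phi$ from below, so it is differentiable there and $\Psi'=\Phi'$.

Thus $w_\theta=s-\Psi'$ equals $F/\theta$ on $\{\Lambda\le\theta\}$, and it is affine with slope one on the closure of each component $(s_-,s_+)$ of $\{\Lambda>\theta\}$. Consequently
\begin{equation}\label{bal}
\int_{s_-}^{s_+}\sigma\,ds=\theta(s_+-s_-),\qquad
w_\theta(s)=\int_{-\infty}^s\Big(\one_{\{\Lambda>\theta\}}+\frac\sigma\theta\one_{\{\Lambda\le\theta\}}\Big)dy .
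\end{equation}
In particular, $0\le w_\theta\le\theta^{-1}\int\sigma\,ds$ and $0\le w_\theta'\le1$.

\emph{Step 2: dependence on time.} We claim that
\[
\Psi'(s)=\sup_{a<s}\,\inf_{b>s}\frac{\Phi(b)-\Phi(a)}{b-a}.
\]
To see this, subtract the tangent line of $\Psi$ at $s$. Then $\Phi\ge0$, and $\Phi=\Phi'=0$ at some points $s_-\le s\le s_+$. Letting $b\downarrow s_+$ shows that the infimum is at most $0$ for every $a$. The infimum is also at least $-\Phi(a)/(s-a)$, which tends to $0$ as $a\uparrow s_-$. This proves the claim.

It follows that $\|w_\theta(t_1)-w_\theta(t_2)\|_{L^\infty}\le\theta^{-1}\|F(t_1)-F(t_2)\|_{L^\infty}$. So $w_\theta$ is Lipschitz on $J\times\R$. Since $\Psi=\Phi$ for very negative $s$, each function $\Psi(\cdot,s)$ is Lipschitz too.

For almost every interior point $t$ of $J$, all the functions $\Psi(\cdot,s)$ with $s$ rational are differentiable at $t$. Fix such a $t$ and a component $(s_-,s_+)$ of $\{\Lambda(t,\cdot)>\theta\}$. For $s\in(s_-,s_+)$ and all $t_1\in J$,
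\[
\Psi(t_1,s)\le\frac{(s_+-s)\Phi(t_1,s_-)+(s-s_-)\Phi(t_1,s_+)}{s_+-s_-},
\]
with equality at $t_1=t$. For rational $s$, the two sides therefore have the same time derivative at $t$. On a compact subinterval of $(s_-,s_+)$, the function $\Psi(t_1,\cdot)$ is affine for all $t_1$ near $t$. Its slope is then a difference quotient between two fixed rational points. We conclude that
\[
\partial_tw_\theta=\frac1{\theta(s_+-s_-)}\int_{s_-}^{s_+}\partial_tF\,ds\qquad\text{on }(s_-,s_+).
\]
By the Cauchy--Schwarz inequality and \eqref{bal},
\[
\int_{s_-}^{s_+}|\partial_tw_\theta|^2\sigma\,ds\le2\int_{s_-}^{s_+}\Big(f+\frac{c^2}{\theta^2}\sigma\Big)ds .
\]
On $\{\Lambda\le\theta\}$ we have $\sigma\le\theta$, and the Lipschitz function $w_\theta-F/\theta$ vanishes. Hence $\partial_tw_\theta=\partial_tF/\theta$ and $|\partial_tw_\theta|^2\sigma\le2(f+c^2\theta^{-2}\sigma)$ a.e.\ on that set. Altogether, for a.e.\ $t$,
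\begin{equation}\label{wt}
\int|\partial_tw_\theta|^2\sigma\,ds\le2\int f\,ds+\frac{2c^2}{\theta^2}\int\sigma\,ds .
\end{equation}

\emph{Step 3: averaging.} Fix a real function $g\in C_c^\infty((1,2))$ with $\int g(y)\,dy=1$ and $\int g(y)y^{-1}dy=0$. Put
\[
w=\int_1^2g(y)\,w_{y\lambda}\,dy .
\]
The bounds in (1) follow from Step 1. If $\sup\sigma\le\lambda$, then $w_{y\lambda}=F/(y\lambda)$ for $y\in(1,2)$, and so $w=0$. Property (4) follows from \eqref{wt}, Fubini's theorem and Minkowski's inequality. By \eqref{bal},
\begin{equation}\label{slope}
w'=g_0\Big(\frac\Lambda\lambda\Big)+\frac\sigma\lambda\,g_1\Big(\frac\Lambda\lambda\Big),\qquad
g_0(z)=\int_0^zg(y)\,dy,\quad g_1(z)=\int_z^\infty\frac{g(y)}y\,dy .
\end{equation}
Thus $w'$ is Lipschitz, and it equals one where $\Lambda\ge2\lambda$. Since $\tau_{2r,2r}\ge1/(4r)$ on $[-r,r]$, this gives (2).

It remains to prove (3). We may assume that $\sigma(t,\cdot)\not\equiv0$, so that $\Lambda>0$. The functions $g_0'$ and $g_1$ are supported in $[1,2]$. Hence \eqref{slope} and $\sigma\le\Lambda$ give
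\[
|w''|\le C(|\Lambda'|+|\sigma'|)/\Lambda\qquad\text{a.e.}
\]
The term with $\sigma'$ satisfies the required bound because $\sigma\le\Lambda$.

For the other term, let $N(s)$ be the supremum of $\int_Q|\sigma'|\big/\int_Q\sigma$ over the intervals $Q$ that contain $s$. Note that $\sigma'=0$ wherever $\sigma=0$. Let $\Lambda$ be differentiable at $s$. Choose averages $\sigma_n=\int\tau_{a_n,b_n}(y)\sigma(\cdot+y)\,dy$ such that $\sigma_n(s)\to\Lambda(s)$ and $\sigma_n'(s)$ converges. Since $\sigma_n\le\Lambda$ and $|\sigma_n''|\le\|\sigma''\|_{L^\infty}$, Taylor's formula shows that $\sigma_n'(s)\to\Lambda'(s)$. Each $\tau_{a,b}$ is a superposition of indicator functions of intervals containing $0$, so $|\sigma_n'(s)|\le N(s)\sigma_n(s)$. Therefore $|\Lambda'|\le N\Lambda$ a.e.

On the line, the uncentred maximal operator of any Radon measure is of weak type $(1,1)$ with constant $2$. It is therefore bounded on $L^2$ with an absolute constant. This gives $\int N^2\sigma\le C\int_{\{\sigma>0\}}|\sigma'|^2/\sigma$, and (3) follows.
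\end{proof}

\subsection{A local length scale}

For the rest of Section 4, fix $\eps>0$ and $0<\delta\le\delta_0$. Here $\delta_0\le10^{-4}$ is a small constant depending only on $\kappa$, chosen in the proof of Lemma \ref{W}. Define
\[
R(t,x)=\sup_{r>0}\ \min\Big\{r,\ \frac{m(t,x,r)}{2\delta\eps}-r\Big\}.
\]
Clearly $0\le R\le M/(\delta\eps)$.

\begin{lemma}\label{scale}
The function $R$ is Lipschitz on $J\times\R^5$, and it has the following properties.
\begin{itemize}
\item[(1)] $|R(t,x)-R(t,y)|\le2|x-y|$.
\item[(2)] $B(x,R(x))\subset\Omega_{\delta\eps}$, and $R>0$ on $\Omega_\eps$.
\item[(3)] $\rho(B(x,r))\le11\delta\eps r$ for all $r>R(x)$.
\item[(4)] If $R(\cdot,z)$ is differentiable at an interior point $t$ of $J$ and $|x-z|<R(t,z)$, then $|\partial_tR(t,z)|\le Ch_0(t,x)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function under the supremum is $R_r=(2\delta\eps)^{-1}\min\{m,4\delta\eps r\}-r$. Since $|\nabla_xm|\le m/r$, it is $2$-Lipschitz in $x$. This gives (1). By Lemma \ref{vir},
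\begin{equation}\label{mt}
|\partial_tm(t,z,r)|\le\frac1r\int\exp\Big(-\frac{|z-y|}r\Big)|j(t,y)|\,dy .
\end{equation}
The right side is at most $C\min\{r^4\|j\|_{L^\infty},r^{-1}\|j\|_{L^1}\}$, which is bounded uniformly in $t$ and $r$. So $R$ is also Lipschitz in $t$.

If $0<s<R(x)$, there is $r>s$ with $m(x,r)>2\delta\eps r$. Conversely, $m(x,r)>2\delta\eps r$ implies $R(x)>0$. Hence (2) follows from Lemma \ref{conc} (1). If $r>R(x)$, then $m(x,r)<4\delta\eps r$. Since $\rho(B(x,r))\le\exp(1)m(x,r)$, this gives (3).

In (4) we have $R(t,z)>0$, so the supremum is attained at some $r\ge R(t,z)$. The function $R_r(\cdot,z)$ touches $R(\cdot,z)$ from below at $t$. If $m(t,z,r)>4\delta\eps r$, it is constant near $t$, and then $\partial_tR(t,z)=0$. Otherwise, by \eqref{mt},
\[
|\partial_tR(t,z)|\le\frac{|\partial_tm(t,z,r)|}{2\delta\eps}\le\frac2{m(t,z,r)}\int\exp\Big(-\frac{|z-y|}r\Big)|j|\,dy .
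\]
Since $|x-z|<r$, the kernels centred at $x$ and at $z$ are comparable. Now (4) follows from \eqref{pw} and \eqref{h0m}.
\end{proof}

\subsection{Construction of the partition}

Enumerate the pairs $(\ell,z)$ with $\ell\in2^{\mathbb Z}$ and $z\in\frac\ell2\mathbb Z^5$ as $(\ell_\alpha,z_\alpha)$, $\alpha\in\mathbb N$. Put $B_\alpha=B(z_\alpha,\ell_\alpha)$ and $aB_\alpha=B(z_\alpha,a\ell_\alpha)$. These balls do not depend on time. At time $t$ we select the indices
\[
\cS(t)=\{\alpha:20\ell_\alpha<R(t,z_\alpha)<100\ell_\alpha\}.
\]
Put $M_\alpha=\rho(5B_\alpha)$ and $K_\alpha=\int_{5B_\alpha}k\,dx$. For $\alpha\in\cS(t)$, Lemma \ref{scale} gives
\begin{equation}\label{whit}
10\ell_\alpha<R<110\ell_\alpha\ \text{ on }5B_\alpha,\qquad5B_\alpha\subset\Omega_{\delta\eps},\qquad M_\alpha\le1100\,\delta\eps\ell_\alpha .
\end{equation}
Thus, among the balls $5B_\alpha$ with $\alpha\in\cS(t)$, any two that meet have comparable radii, and each point lies in at most $C$ of them.

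Choose $\chi_\alpha\in C_c^\infty(5B_\alpha)$ with $0\le\chi_\alpha\le1$, $\chi_\alpha=1$ on $4B_\alpha$ and $|\nabla\chi_\alpha|\le C/\ell_\alpha$. For $1\le l\le5$, integrate over hyperplanes to define
\[
\sigma_{\alpha,l}(t,s)=\int_{\{x_l=s\}}\chi_\alpha^2\rho .
\]
By Lemma \ref{vir}, the primitive $F$ of $\sigma_{\alpha,l}$ satisfies
\[
\partial_tF=-\int_{\{x_l=s\}}\chi_\alpha^2j_l+\int_{\{x_l<s\}}\nabla(\chi_\alpha^2)\cdot j\,dx .
\]
By \eqref{pw}, the hypothesis of Lemma \ref{oned} holds with
\begin{equation}\label{fc}
f=C\int_{\{x_l=s\}}\chi_\alpha^2k,\qquad c=C\ell_\alpha^{-1}\sqrt{M_\alpha K_\alpha}.
\end{equation}
Let $w_{\alpha,l}$ be the function given by that lemma for $\lambda=\eps/16$, and put
\[
W_\alpha(t,x)=\big(w_{\alpha,1}(t,x_1),\dots,w_{\alpha,5}(t,x_5)\big),\qquad
\cA(t)=\{\alpha\in\cS(t):W_\alpha(t,\cdot)\not\equiv0\}.
\]

\begin{lemma}\label{W}
The set $\bigcup_{t\in J}\cA(t)$ is finite. For $\alpha\in\cS(t)$, the following hold.
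\begin{itemize}
\item[(1)] $|W_\alpha|\le CM/\eps$, $|W_\alpha|\le C\delta\ell_\alpha\le\ell_\alpha/2$, and $|\nabla W_\alpha|\le C$.
\item[(2)] $\nabla W_\alpha=\Id$ on $3B_\alpha\cap\Omega_\eps$.
\item[(3)] $\int_{3B_\alpha}|\partial_tW_\alpha|^2\rho\,dx\le CK_\alpha$, except for a null set of times.
\item[(4)] If $\alpha\in\cA(t)$, then $\int_{3B_\alpha}(\ell_\alpha^{-2}+|\nabla^2W_\alpha|^2)\rho\,dx\le CK_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{oned} (1) gives $|W_\alpha|\le CM_\alpha/\eps$ and $|\nabla W_\alpha|\le C$. Together with \eqref{whit}, this proves (1) if $\delta_0$ is small.

Let $x\in3B_\alpha\cap B(y,r)$, where $\rho(B(y,r))>\eps r$. Then $B(y,r)\subset B(z_\alpha,3\ell_\alpha+2r)$, and Lemma \ref{scale} (3) gives $r<11\delta(100\ell_\alpha+2r)$. Hence $r\le\ell_\alpha/2$ and $B(y,r)\subset4B_\alpha$. It follows that
\[
\int_{x_l-2r}^{x_l+2r}\sigma_{\alpha,l}\,ds\ge\eps r=8\lambda\cdot2r
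\]
for each $l$. So (2) follows from Lemma \ref{oned} (2).

By Lemma \ref{oned} (4) and \eqref{fc}, the integral in (3) is at most $CK_\alpha+CK_\alpha M_\alpha^2/(\eps\ell_\alpha)^2$. This is at most $CK_\alpha$ by \eqref{whit}.

Let $\alpha\in\cA(t)$. By Lemma \ref{oned} (1), there is an $l$ with
\[
\frac\eps{16}<\sup_s\sigma_{\alpha,l}\le\int|\nabla(\chi_\alpha^2\rho)|\,dx\le C\frac{M_\alpha}{\ell_\alpha}+C\sqrt{M_\alpha K_\alpha}.
\]
If $\delta_0$ is small, \eqref{whit} allows us to absorb the first term on the right, and it also gives $M_\alpha/\ell_\alpha\le\eps$. Thus $M_\alpha/\ell_\alpha\le C\sqrt{M_\alpha K_\alpha}$, that is, $\ell_\alpha^{-2}M_\alpha\le CK_\alpha$. For every $l$, the Cauchy--Schwarz inequality on the hyperplanes gives
\[
\int_{\{\sigma_{\alpha,l}>0\}}\frac{|\partial_s\sigma_{\alpha,l}|^2}{\sigma_{\alpha,l}}\,ds\le C\int\big(\chi_\alpha^2k+|\nabla\chi_\alpha|^2\rho\big)dx\le CK_\alpha .
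\]
Now (4) follows from Lemma \ref{oned} (3).

Finally, $\alpha\in\cA(t)$ implies $\ell_\alpha\le M/(\delta\eps)$ and $\eps\le C\ell_\alpha^4\sup_{5B_\alpha}\rho$. The function $\rho$ is bounded and tends to $0$ as $|x|\to\infty$, uniformly on $J$. Hence $\ell_\alpha$ is bounded above and below, and $z_\alpha$ is bounded, uniformly on $J$. Only finitely many $\alpha$ meet these conditions.
\end{proof}

We collect the derivative bounds in a single function:
\[
h=h_0+\sum_{\alpha\in\cS(t)}\one_{3B_\alpha}|\partial_tW_\alpha|+\sum_{\alpha\in\cA(t)}\one_{3B_\alpha}\big(\ell_\alpha^{-1}+|\nabla^2W_\alpha|\big).
\]
By \eqref{h0}, Lemma \ref{W} and the bounded overlap of the balls,
\begin{equation}\label{h}
\|h\|_\rho^2\le CK\qquad\text{for a.e.\ }t .
\end{equation}

Fix $\zeta_1\in C_c^\infty((20,100))$ with $\zeta_1=1$ on $[30,66]$, and $\zeta_2\in C_c^\infty(B(0,2))$ with $\zeta_2=1$ on $B(0,\frac32)$, both real-valued. Define
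\[
\Theta_\alpha(t,x)=\frac\pi2\,\zeta_1\Big(\frac{R(t,z_\alpha)}{\ell_\alpha}\Big)\,\zeta_2\Big(\frac{x-W_\alpha(t,x)-z_\alpha}{\ell_\alpha}\Big),\qquad
\varphi_\alpha=\sin\Theta_\alpha\prod_{\beta<\alpha}\cos\Theta_\beta .
\]
The functions $\varphi_\alpha$ and $\nabla\varphi_\alpha$ are Lipschitz on $J\times\R^5$. If $\alpha\notin\cS(t)$, then $\Theta_\alpha$ and $\varphi_\alpha$ vanish at all times near $t$. By Lemma \ref{W} (1), they always vanish for $|x-z_\alpha|\ge\frac52\ell_\alpha$.

\begin{proposition}[Partition of unity]\label{part}
For a.e.\ $t\in J$ and all $\alpha\in\cA(t)$, the following hold.
\begin{itemize}
\item[(1)] $\sum_{\beta\in\cA(t)}\varphi_\beta^2\le1$, with equality on $\Omega_\eps$.
\item[(2)] The functions $\varphi_\alpha$, $\partial_t\varphi_\alpha$ and $\varphi_\alpha\partial_tW_\alpha$ are constant on each cluster of $\Omega_\eps$.
\item[(3)] $\ell_\alpha|\nabla\varphi_\alpha|\le C\one_{3B_\alpha}$ and $\ell_\alpha(|\partial_t\varphi_\alpha|+|\nabla^2\varphi_\alpha|)\le Ch\one_{3B_\alpha}$ a.e.
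\end{itemize}
\end{proposition}

\begin{proof}
(1) We have $\sum_{\beta\le n}\varphi_\beta^2=1-\prod_{\beta\le n}\cos^2\Theta_\beta\le1$. Let $x\in\Omega_\eps$. Since $R(x)>0$, there is a $\beta$ with $32\ell_\beta\le R(x)<64\ell_\beta$ and $x\in B_\beta$. Then $R(z_\beta)/\ell_\beta\in[30,66]$ and $\Theta_\beta(x)=\pi/2$. Hence the sum of $\varphi_\beta(x)^2$ over all $\beta$ equals one. If $\varphi_\beta(x)\ne0$, then $\beta\in\cS(t)$ and $x\in3B_\beta$. In that case $\nabla W_\beta(x)=\Id$, so $\beta\in\cA(t)$.

(2) Let $x\in\Omega_\eps(t)$. The conditions $x\in\Omega_\eps(t)$ and $\beta\in\cS(t)$ are open in $(t,x)$. So if $\beta\in\cS(t)$ and $x\in3B_\beta$, Lemma \ref{W} (2) shows that $x-W_\beta$ and $\Theta_\beta$ depend only on time in a neighbourhood of $(t,x)$. For every other $\beta$, $\Theta_\beta$ vanishes near $(t,x)$. Therefore the three functions are locally constant on $\Omega_\eps(t)$, at every time at which the time derivatives exist for a.e.\ $x$. This is the case for a.e.\ $t$.

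(3) Let $x\in3B_\alpha$. Only the indices $\beta\in\cS(t)$ with $x\in3B_\beta$ contribute to the derivatives of $\varphi_\alpha$ at $(t,x)$. There are at most $C$ of them, and $\ell_\beta$ is comparable to $\ell_\alpha$. By Lemma \ref{scale} (4) and Lemma \ref{W} (1), they satisfy
\[
\ell_\beta|\nabla\Theta_\beta|\le C,\qquad
\ell_\beta|\partial_t\Theta_\beta|\le C(h_0+|\partial_tW_\beta|),\qquad
\ell_\beta|\nabla^2\Theta_\beta|\le C(\ell_\beta^{-1}+|\nabla^2W_\beta|).
\]
We have $\ell_\alpha^{-1}\le h$ on $3B_\alpha$, and $\nabla^2W_\beta=0$ for $\beta\in\cS(t)\setminus\cA(t)$. The claim now follows from the product rule.
\end{proof}

\section{Blowing-up}

\subsection{Virial inequality at one level}

Put $q=p/\rho$ on $\{\rho>0\}$. By \eqref{pw}, $\|q\|_\rho^2\le CK$. Let $\cV_\eps$ be the closed subspace of $L^2(\rho\,dx)$ consisting of the functions that are constant on each cluster of $\Omega_\eps$. No condition is imposed outside $\Omega_\eps$. Let $q_\eps$ be the orthogonal projection of $q$ onto $\cV_\eps$, taken componentwise. The errors in our virial inequality will be measured by
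\[
\Gamma_{\eps,\delta}=\int_{\Omega_{\delta\eps}\setminus\Omega_\eps}k\,dx+\|q_\eps-q_{\delta\eps}\|_\rho^2 .
\]

\begin{proposition}\label{level}
There is $C_1\ge1$, depending only on $\kappa$, with the following property. Let $\eps>0$, $0<\delta\le\delta_0$ and $0<\eta\le1/C_1$. Then there is a Lipschitz function $Y:J\to\R$ such that
\[
|Y|\le C\eps^{-1}M^{3/2}K^{1/2}
\]
and, for a.e.\ $t$,
\begin{equation}\label{Y}
Y'\le\Big(2+\frac\eta2\Big)E-(2-C_1\eta)D_\eps-\frac{3\eta}8K+C(\delta+\sqrt\eps)K+C\sqrt{K\Gamma_{\eps,\delta}} .
\end{equation}
\end{proposition}

\begin{proof}
We write $\Gamma=\Gamma_{\eps,\delta}$.

\emph{Step 1: the functional.} For a unit vector $e$, let $\Pi_e=\Id-e\otimes e$ and $A_e=\Pi_e+\eta\,e\otimes e$. Put $p_\alpha=\int\varphi_\alpha^2p\,dx$ and
\[
Y_\alpha(t)=\min_{|e|=1}\Big\{\int\varphi_\alpha^2\,A_eW_\alpha\cdot p\,dx+\ell_\alpha|\Pi_ep_\alpha|\Big\},\qquad Y=\sum_\alpha Y_\alpha .
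\]
Each $Y_\alpha$ is a minimum of uniformly Lipschitz functions, so it is Lipschitz. The integral in braces is bounded in absolute value by $N_\alpha=\|W_\alpha\|_{L^\infty}\int\varphi_\alpha^2|p|\,dx$. The second term vanishes when $e$ is parallel to $p_\alpha$. Hence $|Y_\alpha|\le N_\alpha$, and every minimizer $e_\alpha$ satisfies $\ell_\alpha|\Pi_{e_\alpha}p_\alpha|\le2N_\alpha$.

In particular, $Y_\alpha(t)=0$ unless $\alpha\in\cA(t)$. By Lemma \ref{W}, the sum defining $Y$ is finite, and
\[
|Y|\le C\eps^{-1}M\int|p|\,dx\le C\eps^{-1}M^{3/2}K^{1/2}.
\]
The same lemma gives
\begin{equation}\label{align}
|\Pi_{e_\alpha}p_\alpha|\le C\delta\int\varphi_\alpha^2|p|\,dx\qquad(\alpha\in\cA(t)).
\end{equation}

\emph{Step 2: differentiation.} A Lipschitz function has zero derivative a.e.\ on its zero set. We may therefore discard a null set of times and fix an interior point $t$ of $J$ with the following properties: every $Y_\alpha$ is differentiable at $t$; $Y_\alpha'(t)=0$ for $\alpha\notin\cA(t)$; the derivatives $\partial_t\varphi_\alpha$ and $\partial_tW_\alpha$ exist for a.e.\ $x$; and \eqref{h} and Proposition \ref{part} hold. From now on, all sums run over the fixed finite set $\cA(t)$.

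Choose minimizers $e_\alpha$ at time $t$, and write $\Pi_\alpha=\Pi_{e_\alpha}$ and $A_\alpha=A_{e_\alpha}$. Choose unit vectors $\xi_\alpha\perp e_\alpha$ with $\xi_\alpha\cdot p_\alpha'(t)=|\Pi_\alpha p_\alpha'(t)|$. Using $e_\alpha$ as a competitor at times $t_1>t$, we have
\[
Y_\alpha(t_1)-Y_\alpha(t)\le\Big[\int\varphi_\alpha^2A_\alpha W_\alpha\cdot p\,dx\Big]_t^{t_1}+\ell_\alpha\big|\Pi_\alpha(p_\alpha(t_1)-p_\alpha(t))\big| .
\]
Divide by $t_1-t$ and let $t_1\downarrow t$. This yields
\begin{equation}\label{split}
Y'(t)\le\int X\cdot\partial_tp\,dx+\int\partial_tX\cdot p\,dx,\qquad X=\sum_\alpha\varphi_\alpha^2(A_\alpha W_\alpha+\ell_\alpha\xi_\alpha),
\end{equation}
where $e_\alpha$ and $\xi_\alpha$ are held fixed in $\partial_tX$. Put
\[
D=\sum_\alpha\int_{\Omega_\eps}\varphi_\alpha^2k_{e_\alpha}\,dx .
\]
On each cluster of $\Omega_\eps$, the functions $\varphi_\alpha^2$ are constants with sum one. Hence $D\ge D_\eps$.

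\emph{Step 3: the first term in \eqref{split}.} By \eqref{whit}, $X$ has compact support in $\Omega_{\delta\eps}$. Lemma \ref{W}, Proposition \ref{part} and the bounded overlap give $|\nabla X|\le C$ and $|\nabla^2X|\le Ch$. On $\Omega_\eps$ we have $\nabla X=\sum_\alpha\varphi_\alpha^2A_\alpha$. On that open set, therefore,
\[
\sum_{l,n}S_{ln}\partial_lX_n=k-(1-\eta)\sum_\alpha\varphi_\alpha^2k_{e_\alpha},\qquad\dv X=4+\eta,\qquad\nabla\dv X=0 .
\]
By \eqref{virid} and \eqref{pw},
\begin{align*}
\int X\cdot\partial_tp\,dx&\le2K-2(1-\eta)D-(4+\eta)P\\
&\qquad+C\int_{\Omega_{\delta\eps}\setminus\Omega_\eps}\big(k+h\sqrt{\rho k}\big)dx+C\int_{\R^5\setminus\Omega_\eps}\rho^{3/2}dx .
\end{align*}
Using $2P=K-E$, \eqref{h} and Lemma \ref{conc} (2), we obtain
\begin{equation}\label{space}
\int X\cdot\partial_tp\,dx\le\Big(2+\frac\eta2\Big)E-\frac\eta2K-2(1-\eta)D+C\sqrt{K\Gamma}+C\sqrt\eps\,K .
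\end{equation}

\emph{Step 4: the second term in \eqref{split}.} Write $\partial_tX=V_1+V_2+V_3$, where
\[
V_1=2\sum_\alpha\varphi_\alpha(\partial_t\varphi_\alpha)A_\alpha W_\alpha,\qquad
V_2=\eta\sum_\alpha\varphi_\alpha^2(e_\alpha\cdot\partial_tW_\alpha)e_\alpha,\qquad
V_3=\sum_\alpha\varphi_\alpha b_\alpha,
\]
and
\[
b_\alpha=\varphi_\alpha\Pi_\alpha\partial_tW_\alpha+2\ell_\alpha(\partial_t\varphi_\alpha)\xi_\alpha .
\]
Since $|W_\alpha|\le C\delta\ell_\alpha$, we have $|V_1|\le C\delta h$. Thus
\begin{equation}\label{V1}
\int V_1\cdot p\,dx\le C\delta K .
\end{equation}
For $V_2$ we use $|e_\alpha\cdot p|\le C\sqrt{\rho k_{e_\alpha}}$ and $\sum_\alpha\varphi_\alpha^2\le\one_{\Omega_{\delta\eps}}$. This gives
\begin{equation}\label{V2}
\int V_2\cdot p\,dx\le C\eta\|h\|_\rho\Big(\sum_\alpha\int\varphi_\alpha^2k_{e_\alpha}dx\Big)^{1/2}\le C\eta\sqrt{K(D+\Gamma)}\le\frac\eta8K+C\eta D+C\sqrt{K\Gamma}.
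\end{equation}

We turn to $V_3$. We have $b_\alpha\perp e_\alpha$ and $|b_\alpha|\le Ch\one_{3B_\alpha}$. By Proposition \ref{part} (2), $\varphi_\alpha^2$ and the components of $\varphi_\alpha b_\alpha$ belong to $\cV_\eps$. When these functions are integrated against $p=\rho q$, we may therefore replace $q$ by $q_\eps$.

The ball $3B_\alpha$ lies in a single cluster of $\Omega_{\delta\eps}$, so $q_{\delta\eps}$ equals a constant vector $c_\alpha$ on it. With $d=q_\eps-q_{\delta\eps}$ and $\rho_\alpha=\int\varphi_\alpha^2\rho\,dx$, we obtain
\begin{equation}\label{two}
p_\alpha=\rho_\alpha c_\alpha+\int\varphi_\alpha^2d\,\rho\,dx,\qquad
\int\varphi_\alpha b_\alpha\cdot p\,dx=\int\varphi_\alpha b_\alpha\cdot(d+\Pi_\alpha c_\alpha)\rho\,dx .
\end{equation}
The first identity and \eqref{align} give
\[
\rho_\alpha|\Pi_\alpha c_\alpha|\le C\int\varphi_\alpha^2(\delta|q|+|d|)\rho\,dx .
\]
By the Cauchy--Schwarz inequality,
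\[
\|\varphi_\alpha\Pi_\alpha c_\alpha\|_\rho^2=\rho_\alpha|\Pi_\alpha c_\alpha|^2\le C\int\varphi_\alpha^2(\delta^2|q|^2+|d|^2)\rho\,dx .
\]
Insert this in the second identity of \eqref{two} and sum over $\alpha$. We get
\begin{equation}\label{V3}
\int V_3\cdot p\,dx\le C\Big(\sum_\alpha\|b_\alpha\|_\rho^2\Big)^{1/2}\big(\delta^2\|q\|_\rho^2+\|d\|_\rho^2\big)^{1/2}\le C\delta K+C\sqrt{K\Gamma}.
\end{equation}

Adding \eqref{space}, \eqref{V1}, \eqref{V2} and \eqref{V3} gives \eqref{Y} with $D$ in place of $D_\eps$, for a suitable $C_1$. Up to this point we have only used $\eta\le1$. When $C_1\eta\le1$, we may replace $D$ by the smaller number $D_\eps$.
\end{proof}

\subsection{Averaging over the levels}\label{sec:avg}

\begin{proposition}[Virial inequality]\label{key}
Let $0<\delta\le\delta_0$ and $0<\eta\le1/C_1$. There is a Lipschitz function $Z:J\to\R$ such that
\begin{equation}\label{Zsize}
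|Z|\le C(\kappa,\delta)M^{3/2}K^{1/2}
\end{equation}
and, for a.e.\ $t$,
\begin{equation}\label{Z}
Z'\le\Big(2+\frac\eta2\Big)E-(2-C_1\eta)D_\delta-\Big(\frac{3\eta}8-C\sqrt\delta\Big)K .
\end{equation}
\end{proposition}

\begin{proof}
Let $N=\lceil1/\delta\rceil$. Let $Z$ be the arithmetic mean of the functions given by Proposition \ref{level} for $\eps=\delta^n$, $1\le n\le N$. Then \eqref{Zsize} holds. By \eqref{mono}, $D_{\delta^n}\ge D_\delta$.

The sets $\Omega_{\delta^{n+1}}\setminus\Omega_{\delta^n}$ are pairwise disjoint. The spaces $\cV_{\delta^n}$ decrease as $n$ increases, so the differences $q_{\delta^n}-q_{\delta^{n+1}}$ are pairwise orthogonal in $L^2(\rho\,dx)$. Therefore, at every time,
\[
\sum_{n=1}^N\Gamma_{\delta^n,\delta}\le K+\|q\|_\rho^2\le CK .
\]
By the Cauchy--Schwarz inequality, the mean of the numbers $\sqrt{K\Gamma_{\delta^n,\delta}}$ is at most $CN^{-1/2}K\le C\sqrt\delta\,K$. Averaging \eqref{Y} now gives \eqref{Z}.
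\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\nu\le1$. First consider a smooth solution on a compact interval $J$ that satisfies
\begin{equation}\label{gap}
ME\le(1-\nu)\mu^2,\qquad MK\ge5\mu^2\quad\text{on }J .
\end{equation}
Take $\eta=\nu/C_1$. Then
\[
\Big(2+\frac\eta2\Big)(1-\nu)-(2-C_1\eta)\le-\nu+\frac\eta2\le0 .
\]
Hence Proposition \ref{key} and Lemma \ref{Dlow} give
\[
Z'\le-\Big(\frac{3\eta}8-C\sqrt\delta-\frac C{\nu|\log\delta|}\Big)K .
\]
Fix $\delta=\delta(\kappa,\nu)$ so small that $Z'\le-\frac\eta4K$. By \eqref{gap} and \eqref{Zsize}, there is $c=c(\kappa,\nu)>0$ such that $K\ge cM^{-1}(1+Z^2/M^2)$. Thus
\[
\frac d{dt}\arctan\frac ZM\le-\frac{c\eta}{4M^2}\qquad\text{for a.e.\ }t\in J .
\]
The range of $\arctan$ has length $\pi$, so
\begin{equation}\label{Jbound}
|J|\le\frac{4\pi}{c\eta}M^2 .
\end{equation}

Now let $(u_0,v_0)$ and $\nu$ be as in the theorem. By Lemma \ref{trap}, $\nu\in(0,1]$. Let $J\subset(T_*,T^*)$ be a compact interval. We have $ME\le(1-\nu)\mu^2$, and Lemma \ref{trap} gives $\min_JMK>5\mu^2$. So the smooth approximations from Lemma \ref{approx} eventually satisfy \eqref{gap} with $\nu/2$ in place of $\nu$. Applying \eqref{Jbound} to them and passing to the limit, we obtain $|J|\le C(\kappa,\nu)M^2$. Since $J$ is arbitrary, \eqref{life} follows.
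\end{proof}

Corollary \ref{dich} follows from Theorems \ref{main} and \ref{scat}.

\begin{proof}[Proof of Theorem \ref{avg}]
By Lemma \ref{approx}, we may assume that the solution is nonzero and smooth on a compact interval containing the support of $f$. In Proposition \ref{key}, take $\eta=1/C_1$ and a small $\delta=\delta(\kappa)$. Since $D_\delta\ge0$, we get $Z'\le3\max\{E,0\}-\frac\eta4K$. Multiply by $f^2$, integrate by parts and use \eqref{Zsize}. This gives
\[
\frac\eta4\int f^2K\,dt\le3\max\{E,0\}\int f^2dt+CM^{3/2}\int|ff'|K^{1/2}dt .
\]
The last term is at most $\frac\eta8\int f^2K\,dt+CM^3\int f'^2dt$, and the theorem follows.
\end{proof}

\section{Appendix}

We record the mass-energy form of our hypothesis and two consequences of the main results.

\begin{proposition}\label{equiv}
A pair $(u_0,v_0)\in H^1\times H^1$ satisfies \eqref{hyp} for some $\omega>0$ if and only if $ME<\mu^2$ and $MK>5\mu^2$.
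\end{proposition}

\begin{proof}
One implication is contained in Lemma \ref{trap}. Conversely, the two inequalities give $G=10E-2K<0$. For $\omega=\mu^2/M^2$ they also give $I_\omega=(\mu^2+ME)/(2M)<\mu^2/M=\mu_\omega$.
\end{proof}

\begin{corollary}[Nonpositive energy]
Let $\kappa>0$. Every nonzero $H^1\times H^1$ solution with $E\le0$ blows up in both time directions, and $T^*-T_*\le C(\kappa)M^2$.
\end{corollary}

\begin{proof}
We have $ME\le0<\mu^2$. Also $0<K\le2P$, so \eqref{GN1} gives $MK>5\mu^2$. By Proposition \ref{equiv}, Theorem \ref{main} applies with $\nu=1$.
\end{proof}

\begin{corollary}[Arbitrary energy]
Let $\kappa>0$, and let $(u,v)$ be any $H^1\times H^1$ solution.
\begin{itemize}
\item[(1)] If $T^*=\infty$, then $\liminf_{t\to\infty}K(u(t),v(t))\le C(\kappa)\max\{E,0\}$.
\item[(2)] If $T^*<\infty$, then $\liminf_{t\uparrow T^*}(T^*-t)^2K(u(t),v(t))\le C(\kappa)M^3$.
\end{itemize}
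\end{corollary}

\begin{proof}
Suppose that $(a,a+3\tau)\subset(T_*,T^*)$. Apply Theorem \ref{avg} to a function $f$ supported in this interval, with $0\le f\le1$, $f=1$ on $[a+\tau,a+2\tau]$ and $|f'|\le2/\tau$. We obtain
\[
\min_{[a+\tau,\,a+2\tau]}K\le C\big(\max\{E,0\}+M^3\tau^{-2}\big).
\]
For (1), take $a=0$ and let $\tau\to\infty$. For (2), take $a=T^*-3\tau$ and let $\tau\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{DF} V. D. Dinh and L. Forcella, \emph{Blow-up results for systems of nonlinear Schr\"odinger equations with quadratic interaction}, arXiv:2010.14595.

\bibitem{DWZ} D. Du, Y. Wu and K. Zhang, \emph{On blow-up criterion for the nonlinear Schr\"odinger equation}, Discrete Contin. Dyn. Syst. 36 (2016), 3639--3650.

\bibitem{H} M. Hamano, \emph{Global dynamics below the ground state for the quadratic Schr\"odinger system in 5d}, arXiv:1805.12245.

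\bibitem{HIN} M. Hamano, T. Inui and K. Nishimura, \emph{Scattering for the quadratic nonlinear Schr\"odinger system in $\R^5$ without mass-resonance condition}, arXiv:1903.05880.

\bibitem{HOT} N. Hayashi, T. Ozawa and K. Tanaka, \emph{On a system of nonlinear Schr\"odinger equations with quadratic interaction}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 661--690.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HR} J. Holmer and S. Roudenko, \emph{Divergence of infinite-variance nonradial solutions to the 3d NLS equation}, arXiv:0906.0203.

\bibitem{IKN} T. Inui, N. Kishimoto and K. Nishimura, \emph{Blow-up of the radially symmetric solutions for the quadratic nonlinear Schr\"odinger system without mass-resonance}, arXiv:1810.09153.

\bibitem{IN} T. Inui and K. Nishimura, \emph{Scattering for the quadratic NLS system in $\R^5$ without mass resonance or radial symmetry}, arXiv:2609.32364.

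\bibitem{LY} B. Liu and B. Yang, \emph{Finite-time blowup for focusing nonlinear Schr\"odinger equations with $0<s_c\le1/2$}, arXiv:2612.14554.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MX} F. Meng and C. Xu, \emph{Scattering for mass-resonance nonlinear Schr\"odinger system in 5D}, arXiv:2001.06835.

\bibitem{ND} N. U. C. Nguyen and V. D. Dinh, \emph{Finite-time blow-up for the four-dimensional mass-critical quadratic nonlinear Schr\"odinger system without mass resonance}, arXiv:2608.18453.

\bibitem{NP} N. Noguera and A. Pastor, \emph{Blow-up solutions for a system of Schr\"odinger equations with general quadratic-type nonlinearities in dimensions five and six}, arXiv:2003.11103.

\bibitem{P} B. Pausader, \emph{Scattering for the defocusing beam equation in low dimensions}, Indiana Univ. Math. J. 59 (2010), 791--822.

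\bibitem{WY} H. Wang and Q. Yang, \emph{Scattering for the 5D quadratic NLS system without mass-resonance}, J. Math. Phys. 60 (2019), 121508.

\bibitem{Y} B. Yang, \emph{Finite-time blowup for the 3D focusing cubic nonlinear Schr\"odinger equation}, arXiv:2611.40675.

\end{thebibliography}

\end{document}
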